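\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{corol}[theor]{Corollary}
\newtheorem{propo}[theor]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{examp}[theor]{Example}
\newtheorem{remar}[theor]{Remark}
\numberwithin{equation}{section}

\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\newcommand{\Pin}{\mathrm{Pin}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title[Presenting the supercentralizer of $\fr{osp}(1|2)$]{A presentation and a basis for the supercentralizer of the Dunkl realization of $\fr{osp}(1|2)$}
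\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oste found generators for the supercentralizer of $\fr{osp}(1|2)$ in the tensor product of a rational Cherednik algebra and a Clifford algebra.
We complete these to an explicit finite presentation and construct a basis indexed by semistandard tableaux, for every dimension, real reflection group and parameter.
For the undeformed dual pairs $(\Pin(d),\fr{osp}(N|2n))$, we also show that the kernel of the map from $U(\fr{so}(d))$ to the Weyl--Clifford algebra is generated by a single explicit element.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite real reflection group acting on a space of dimension $d$, let $H_\kappa$ be its rational Cherednik algebra and let $\ca C$ be the Clifford algebra.
The Dunkl--Dirac operator belongs to a copy of $\fr{osp}(1|2)$ in $H_\kappa\otimes\ca C$, whose supercentralizer $\ca O_\kappa$ is known as the Dunkl total angular momentum algebra.
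Building on~\cite{DOV}, Oste~\cite{Os} proved that $\ca O_\kappa$ is generated by a double cover of $G$ and by elements $O_{uv}$, $O_{uvw}$, and he computed a number of relations among them.
The centre of $\ca O_\kappa$ was determined in~\cite{CDO1}.

For the centralizer of the even subalgebra $\fr{sl}(2)$, a presentation and a basis are known from the work of Feigin and Hakobyan~\cite{FH}, together with~\cite{CD}.
For $\ca O_\kappa$, the closest result we know of is due to Calvert, De Martino and Oste~\cite{CDO2}.
They take $\kappa=0$ and no group, conjecture a presentation of the even part of the algebra as a quotient of $U(\fr{so}(d))$, and prove it for $d=4$ and $d=5$.

Our purpose is to find all relations of the whole algebra $\ca O_\kappa$, with no restriction on $d$, $G$ or $\kappa$.
Theorem~\ref{t:main} shows that, besides equivariance under the group, two identities suffice: the commutation relation~\eqref{e:R2} and the product relation~\eqref{e:R3}.
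It also gives a basis of Poincar\'e--Birkhoff--Witt type.
The leading terms of the relations give a second fundamental theorem for the invariants of the Lie superalgebra $\fr{osp}(1|2)$, from which none of the families of relations can be omitted when $d\geq4$ (Corollary~\ref{c:min}).
Finally, Theorem~\ref{t:single} determines the relations of $\fr{so}(d)$ in every undeformed dual pair $(\Pin(d),\fr{osp}(N|2n))$.
Its case $N=n=1$ solves the problem of~\cite{CDO2} for all $d$ with one relation (Corollary~\ref{c:even}).

All algebras are over $\bC$, and $[\cdot,\cdot]$ is the supercommutator.
The symbol $\cyc$ stands for the sum over the three cyclic permutations of $(u,v,w)$.

\section{Invariants}\label{s:inv}

\subsection{Preliminaries}

Let $V$ be a vector space with basis $v_1,\dotsc,v_d$.
For an expression $f_{u_1\dotsm u_n}$ that is multilinear in $u_1,\dotsc,u_n\in V$, put
\[
\ca A(f_{u_1\dotsm u_n})=\frac1{n!}\sum_{\pi\in \mathrm S_n}\operatorname{sign}(\pi)\,f_{u_{\pi(1)}\dotsm u_{\pi(n)}} .
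\]
An index $i\in\{1,\dotsc,d\}$ stands for $v_i$, and $f_I=f_{i_1\dotsm i_n}$ for $I=\{i_1<\dots<i_n\}$.
Likewise $v_I=v_{i_1}\wedge\dots\wedge v_{i_n}$.
We write $V_\lambda$ for the Schur module of a partition $\lambda$, so that $V_{(1^n)}=\La^nV$.

\begin{defin}\label{d:T}
Let $\ca T$ consist of the empty sequence and of all sequences $\tau=(I_0,\dotsc,I_r)$ of subsets of $\{1,\dotsc,d\}$, with $r\geq0$, such that
\begin{itemize}
\item $|I_0|\geq2$ and $|I_1|=\dots=|I_r|=2$;
\item the smallest elements of $I_0,\dotsc,I_r$ form a weakly increasing sequence, and so do the second smallest elements.
\end{itemize}
Put $|\tau|=\sum_j|I_j|$ and $f_\tau=f_{I_0}f_{I_1}\dotsm f_{I_r}$, with $f_\tau=1$ for the empty sequence.
\end{defin}

Reading the $I_j$ as columns, the non-empty elements of $\ca T$ are the semistandard tableaux of the shapes $(r+1,r+1,1^{n-2})$, where $n=|I_0|$.
For $n\geq2$, let $K_n\subset\La^nV\otimes\La^2V$ be the span of the tensors
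\begin{equation}\label{e:K}
\sum_{j=0}^n(-1)^j\,(u_0\wedge\dots\wedge\widehat u_j\wedge\dots\wedge u_n)\otimes(u_j\wedge v).
\end{equation}

\begin{lemma}\label{l:schur}
Let $n\geq2$ and $r\geq 0$. Form the quotient of $\La^nV\otimes(\La^2V)^{\otimes r}$ by the relations $K_n$ between the first factor and any other factor, and the relations $K_2$ between any two of the last $r$ factors.
This quotient is spanned by the tensors $v_{I_0}\otimes\dots\otimes v_{I_r}$ with $(I_0,\dotsc,I_r)\in\ca T$ and $|I_0|=n$.
\end{lemma}
\begin{proof}
By~\cite[\S8.1, Theorem~1]{Fu}, a Schur module is the quotient of the tensor product of the exterior powers given by its columns by the exchange relations between pairs of columns, and the semistandard tableaux give a basis of it.
So it suffices to show that $K_n$ is the kernel of $\La^nV\otimes\La^2V\to V_{(2,2,1^{n-2})}$.

Formula~\eqref{e:K} defines an equivariant map $\La^{n+1}V\otimes V\to\La^nV\otimes\La^2V$.
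Up to sign, it is the lowering operator of $\fr{sl}(2)$ on $\La(V\otimes\bC^2)$, applied to vectors of weight $n>0$, so it is injective.
By Pieri's rule, $\La^nV\otimes\La^2V\cong V_{(2,2,1^{n-2})}\oplus(\La^{n+1}V\otimes V)$ is multiplicity free, and the claim follows.
\end{proof}

\subsection{Polynomial invariants}

Consider the supercommutative algebra
\[
\ca P=\bC[x_1,\dotsc,x_d,y_1,\dotsc,y_d]\otimes\La[\theta_1,\dotsc,\theta_d],
\]
with all generators in degree one.
The odd derivations
\begin{equation}\label{e:xieta}
\xi\colon(x_i,\theta_i,y_i)\mapsto(0,2x_i,-\theta_i),\qquad
\eta\colon(x_i,\theta_i,y_i)\mapsto(\theta_i,2y_i,0)
\end{equation}
generate an action of $\fr g=\fr{osp}(1|2)$, with invariants $\ca P^{\fr g}=\ker\xi\cap\ker\eta$.
Let $p=-\frac12+\frac14\eta\xi$ and $m_{ij}=x_iy_j-x_jy_i$.
Then $p(1)=-\frac12$ and $p(\theta_i)=0$.
For $I=\{i_1<\dots<i_n\}$ with $n\geq2$ and $\theta_I=\theta_{i_1}\dotsm\theta_{i_n}$, the Leibniz rule gives
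\begin{equation}\label{e:pI}
p_I:=p(\theta_I)=\frac{n-1}2\,\theta_I+\sum_{j<k}(-1)^{j+k-1}m_{i_ji_k}\,\theta_{I\setminus\{i_j,i_k\}} .
\end{equation}

\begin{propo}\label{p:inv}
The $p_I$ with $|I|\geq 2$ generate $\ca P^{\fr g}$, and the products $p_\tau$ for $\tau\in\ca T$ are linearly independent.
\end{propo}
\begin{proof}
The even derivation $h=(\xi\eta+\eta\xi)/2$ has eigenvalues $1,0,-1$ on $x_i,\theta_i,y_i$.
If $c$ is annihilated by $h$, $\xi^2$ and $\eta^2$, as $\theta_I$ is, then
\begin{equation}\label{e:proj}
\xi\eta\xi c=2h\xi c=2\xi c,\qquad \eta\eta\xi c=-\eta\xi\eta c=-2h\eta c=2\eta c .
\end{equation}
Hence $p_I\in\ca P^{\fr g}$.

Conversely, $a\in\ca P^{\fr g}$ is invariant under the copy of $\fr{sl}(2)$ generated by $\xi^2$ and $\eta^2$, which acts on the pairs $(x_i,y_i)$ only.
By the first fundamental theorem for $\mathrm{SL}(2)$, it is a polynomial in the $\theta_i$ and the $m_{ij}=p_{ij}-\frac12\theta_i\theta_j$.
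So $a=\sum_Ia_I\theta_I$, with each $a_I$ a polynomial in the $p_{ij}$.
Applying $p$ gives $-a/2=\sum_Ia_I\,p(\theta_I)$, which proves the first claim.

Now view the elements of $\ca P$ as polynomials in $x,y$ with coefficients in $\La[\theta]$.
Order the monomials by degree, and then lexicographically with $x_1>\dots>x_d>y_1>\dots>y_d$.
The leading term of~\eqref{e:pI} is $x_{i_1}y_{i_2}\theta_{i_3}\dotsm\theta_{i_n}$, and for $n=2$ its coefficient is $1$.
Thus the leading term of $p_\tau$ is the product of the $x_i$ over the first row of $\tau$, the $y_i$ over the second row, and the $\theta_i$ over the remaining boxes.
This term determines $\tau$.
In a non-trivial combination of the $p_\tau$, the largest leading monomial therefore has as its coefficient a non-trivial combination of distinct $\theta_I$, which is not zero.
\end{proof}

\begin{remar}
Generators for the invariants of $\fr{osp}(N|2n)$ are due to Sergeev~\cite{Se} and to Lehrer and Zhang~\cite{LZ1}; the $p_{ijk}$ are their super Pfaffians.
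The argument for generation given above is the graded version of the one in~\cite{Os}.
\end{remar}

\subsection{Straightening}

\begin{defin}\label{d:R}
In the tensor algebra of $\La^2V\oplus\La^3V$, denote the generators by $o_{uv}=o(u\wedge v)$ and $o_{uvw}=o(u\wedge v\wedge w)$, and give them degrees $2$ and $3$.
Extend $o$ to $\La^nV$ for $n\geq4$ by the recursion
\begin{equation}\label{e:r0}
(n-3)\,o_{u_1\dotsm u_n}=2(n-1)\,\ca A(o_{u_1u_2}o_{u_3\dotsm u_n}).
\end{equation}
Let $\ca R$ be the quotient by the relations
\begin{align}
o_{uv}\,o(\omega)&=o(\omega)\,o_{uv},\label{e:r2}\\
o_{uvw}\,o(\omega)&=\cyc o_{uv}\,o(w\wedge\omega)-\tfrac12\,o(u\wedge v\wedge w\wedge\omega),\label{e:r3}
\end{align}
for $u,v,w\in V$ and $\omega\in\La^2V\oplus\La^3V$.
For $n\geq2$, put $L_n=o(\La^nV)\subset\ca R$.
\end{defin}

By~\eqref{e:r2}, the space $L_2$ is central.
The main step is to obtain straightening rules for columns of any length from these relations of degree at most six.

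\begin{lemma}\label{l:key}
For all $n\geq2$, the following hold in $\ca R$.
\begin{enumerate}
\item[(a)] The map $\omega\otimes\omega'\mapsto o(\omega)o(\omega')$ sends $K_n$ into $L_{n+2}$.
\item[(b)] $L_nL_4\subset L_{n+2}L_2+L_{n+4}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $E$ be the exterior algebra on $z_1,\dotsc,z_d,\bar z_1,\dotsc,\bar z_d$.
In the ordinary, ungraded tensor product $\ca R\otimes E$, define for $a+b\geq2$
\[
\br{z^a\bar z^b}=\sum o_{i_1\dotsm i_aj_1\dotsm j_b}\otimes z_{i_1}\dotsm z_{i_a}\bar z_{j_1}\dotsm\bar z_{j_b},
\]
where all indices run from $1$ to $d$.
Let $\partial$ be the even, $\ca R$-linear derivation with $\partial z_i=\bar z_i$ and $\partial\bar z_i=0$.
Both tensor factors above are alternating, so $\partial\br{z^a\bar z^b}=a\br{z^{a-1}\bar z^{b+1}}$.
The elements
\[
T=2\br{z^2},\qquad U=2\br{z\bar z},\qquad W=2\br{\bar z^2},\qquad\Delta=U^2-TW
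\]
are central, and $\partial T=2U$, $\partial U=W$, $\partial W=\partial\Delta=0$.
Put $f_n=\frac2{n-1}\br{z^n}$ for $n\geq2$.
Then $f_2=T$, and~\eqref{e:r0} says that $f_{n+2}=Tf_n$.
In the same way, $\br{\bar z^4}=\frac32W^2$.

\emph{Step 1.}
Take~\eqref{e:r3} for the product $o_{ijk}o_{lm}$, tensor with $z_iz_jz_kz_l\bar z_m$ and sum.
This gives $\br{z^3}\br{z\bar z}=3\br{z^2}\br{z^2\bar z}-\frac12\br{z^4\bar z}$.
Since $\br{z^5}=2Tf_3$, it reads
\[
\tfrac12Uf_3=\tfrac12T\partial f_3-\tfrac15(2Uf_3+T\partial f_3),
\]
that is, $T\partial f_3=3Uf_3$.
Also $T\partial f_2=2Uf_2$.
By induction, using $f_{n+2}=Tf_n$,
\begin{equation}\label{e:ode}
T\partial f_n=nUf_n,\qquad\partial f_{n+2}=(n+2)Uf_n\qquad(n\geq2).
\end{equation}
The coefficients of $f_nU$ with respect to the monomials of $E$ span the image of $K_n$, while those of $\partial f_{n+2}$ lie in $L_{n+2}$.
This proves~(a).

\emph{Step 2.}
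From $\br{z^4}=\frac32T^2$ and $\br{z^6}=\frac52T^3$ we obtain, by applying $\partial^3$,
\[
\br{z\bar z^3}=\tfrac32UW,\qquad\br{z^3\bar z^3}=U^3+\tfrac32TUW .
\]
Hence~\eqref{e:r3} for $\omega\in\La^3V$ gives
\[
q:=2f_3\br{\bar z^3}=6\br{z^2}\br{z\bar z^3}-\br{z^3\bar z^3}=3TUW-U^3 .
\]
As $\partial\br{\bar z^3}=0$, we have $T\partial q=3Uq$ by~\eqref{e:ode}.
On the other hand, $\partial q=3U^2W+3TW^2$, so that $T\partial q-3Uq=3\Delta^2$.
Therefore
\begin{equation}\label{e:Delta}
\Delta^2=0 .
\end{equation}

\emph{Step 3.}
For $n\geq2$, put $h_n=U\partial f_n-nWf_n$ and
\[
Y_n=U\partial h_n-(n-2)Wh_n=U^2\partial^2f_n-(2n-3)UW\partial f_n+n(n-2)W^2f_n .
\]
We claim that $Y_n=0$.
We have $h_2=2\Delta$, and~\eqref{e:ode} gives $h_{n+2}=(n+2)\Delta f_n$, whence $Y_{n+2}=(n+2)\Delta h_n$.
With~\eqref{e:Delta}, this proves the claim for all $n$ other than $3$ and $5$.

For these two values, write $f=f_3$ and differentiate $T\partial f=3Uf$ three times.
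Since $\partial^4f=0$, we find successively
\[
T\partial^2f=U\partial f+3Wf,\qquad T\partial^3f=4W\partial f-U\partial^2f,\qquad U\partial^3f=W\partial^2f .
\]
Consequently,
\[
0=T(W\partial^2f-U\partial^3f)=U^2\partial^2f-3UW\partial f+3W^2f=Y_3 .
\]
The same identities show that $TY_3$ and $\Delta h_3$ both equal $U^3\partial f-6U^2Wf+3TW^2f$.
So $Y_5=5\Delta h_3=5TY_3=0$.

\emph{Step 4.}
Differentiating the second identity of~\eqref{e:ode}, we get
\begin{align*}
\partial^2f_{n+2}&=(n+2)(U\partial f_n+Wf_n),\\
\partial^4f_{n+4}&=(n+4)(U\partial^3f_{n+2}+3W\partial^2f_{n+2})\\
&=(n+4)(n+2)(U^2\partial^2f_n+5UW\partial f_n+3W^2f_n)\\
&=(n+4)(n+2)(n+1)\big(2UW\partial f_n-(n-3)W^2f_n\big),
\end{align*}
where the last line uses $Y_n=0$.
Eliminating $UW\partial f_n$ yields
\[
(n-1)\,f_nW^2=\frac{2\,W\partial^2f_{n+2}}{n+2}-\frac{\partial^4f_{n+4}}{(n+1)(n+2)(n+4)} .
\]
The coefficients of the left-hand side span $L_nL_4$, and those of the right-hand side lie in $L_{n+2}L_2+L_{n+4}$.
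This proves~(b).
\end{proof}

\begin{remar}
The proof treats $f_n$ as a substitute for $T^{n/2}$.
This is suggested by Sergeev's description of the super Pfaffian as a half-integral power of a Gram determinant; see~\cite{Se,LZ1}.
\end{remar}

\begin{propo}\label{p:span}
The products $o_\tau$ for $\tau\in\ca T$ span $\ca R$.
\end{propo}
\begin{proof}
Let $\ca N_r=\sum_{n\geq2}\sum_{j=0}^rL_nL_2^j$ and $\ca N_{-1}=0$.
By~\eqref{e:r3} and~\eqref{e:r0} we have $L_3L_3\subset L_2^3$.
As $L_2$ is central, it follows that $\ca R=\bC+\bigcup_r\ca N_r$.
Consider the multiplication map
\[
\La^nV\otimes(\La^2V)^{\otimes r}\longrightarrow\ca N_r/\ca N_{r-1},
\]
which is symmetric in the last $r$ factors.
By Lemma~\ref{l:key}, the relations of Lemma~\ref{l:schur} that involve the first factor are sent into $L_{n+2}L_2^{r-1}$, and the others into
\[
L_nL_4L_2^{r-2}\subset L_{n+2}L_2^{r-1}+L_{n+4}L_2^{r-2}.
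\]
Both spaces lie in $\ca N_{r-1}$.
By Lemma~\ref{l:schur}, the quotient $\ca N_r/\ca N_{r-1}$ is thus spanned by classes of elements $o_\tau$, and we conclude by induction on $r$.
\end{proof}

\section{Dunkl realization}\label{s:dunkl}

\subsection{The superalgebra}

From now on, $V$ is the complexification of a Euclidean space, with bilinear form $B$, and $v_1,\dotsc,v_d$ is orthonormal.
Let $G$ be a finite reflection group of the Euclidean space, possibly trivial, with set of reflections $\ca S$.
Choose a unit root $\alpha_s$ for each $s\in\ca S$, and let $\kappa\colon\ca S\to\bC$ be invariant under conjugation.

The rational Cherednik algebra $H_\kappa$ is generated by $\bC[G]$ and by elements $x_u,y_u$, linear in $u\in V$.
The relations are $gx_u=x_{gu}g$, $gy_u=y_{gu}g$, $[x_u,x_v]=[y_u,y_v]=0$ and
\[
[y_u,x_v]=B(u,v)+\psi(u,v),\qquad\psi(u,v)=2\sum_{s\in\ca S}\kappa(s)B(\alpha_s,u)B(\alpha_s,v)\,s .
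\]
The monomials $x^ay^bg$, for multi-indices $a,b$ and $g\in G$, form a basis~\cite[Theorem~1.3]{EG}.

The Clifford algebra $\ca C$ has odd generators $\gamma_u$, linear in $u\in V$, with $\gamma_u\gamma_v+\gamma_v\gamma_u=2B(u,v)$.
Setting $\gamma_{u_1\wedge\dots\wedge u_n}=\ca A(\gamma_{u_1}\dotsm\gamma_{u_n})$ gives a linear isomorphism $\La V\to\ca C$, $\omega\mapsto\gamma_\omega$.
We write $e_i=\gamma_{v_i}$ and $e_I=\gamma_{v_I}$.
Let $A_\kappa=H_\kappa\otimes\ca C$, with $H_\kappa$ purely even.

\subsection{Double cover}

For $s\in\ca S$, put $\hat s=s\,\gamma_{\alpha_s}\in A_\kappa$.
For each $g\in G$, fix a factorization into reflections and let $\hat g$ be the corresponding product of elements $\hat s$.
Thus $\hat g$ is $g$ times one of its two lifts to the Pin group in $\ca C$, and
\begin{equation}\label{e:ghat}
\hat g\,x_u=x_{gu}\,\hat g,\qquad\hat g\,y_u=y_{gu}\,\hat g,\qquad\hat g\,\gamma_u=\det(g)\,\gamma_{gu}\,\hat g .
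\end{equation}
The $\hat g$ form a basis of a twisted group algebra $\ca G\subset A_\kappa$, denoted $\rho(\bC[\widetilde G])$ in~\cite{Os}.
It contains the elements
\begin{equation}\label{e:sigma}
\sigma_u=\sum_{s\in\ca S}\kappa(s)B(\alpha_s,u)\,\hat s,\qquad\text{which satisfy}\qquad\sigma_u\gamma_v+\gamma_v\sigma_u=\psi(u,v).
\end{equation}

\subsection{Realization and centralizer}

The odd elements $X=\sum_ix_ie_i$ and $D=\sum_iy_ie_i$ generate a copy of $\fr{osp}(1|2)$, see~\cite{OSS,Os}.
Its even part lies in $H_\kappa$ and is spanned by $X^2$, $D^2$ and $H=[X,D]/2$, with $[H,X]=X$ and $[H,D]=-D$.
The defining relations give
\begin{equation}\label{e:XD}
\begin{aligned}{}
[X,x_u]&=0,&\quad[X,\gamma_u]&=2x_u,&\quad[X,y_u]&=-\gamma_u-2\sigma_u,\\
[D,x_u]&=\gamma_u+2\sigma_u,&[D,\gamma_u]&=2y_u,&[D,y_u]&=0 .
\end{aligned}
\end{equation}
The supercentralizer is
\[
\ca O_\kappa=\{a\in A_\kappa\mid[X,a]=[D,a]=0\}.
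\]
It contains $\ca G$ by~\eqref{e:ghat}.
Following~\cite{Os}, where the operator below is written $-P_\pm/2$, define
\[
O(a)=-\tfrac12a+\tfrac14[D,[X,a]]\quad(a\in A_\kappa),\qquad O_{u_1\dotsm u_n}=O(\gamma_{u_1\wedge\dots\wedge u_n}).
\]
The next lemma collects the results of~\cite{Os} that we need, with their short proofs.

\begin{lemma}\label{l:O}
We have $O(\ca C)\subset\ca O_\kappa$, and $O(aba')=aO(b)a'$ for $a,a'\in\ca O_\kappa$ and $b\in A_\kappa$.
Moreover,
\begin{equation}\label{e:low}
O(1)=-\tfrac12,\qquad O_u=\sigma_u,
\end{equation}
and, with $M_{uv}=x_uy_v-x_vy_u$, for $n\geq2$,
\begin{align}
O_{u_1\dotsm u_n}&=\tfrac{n-1}2\gamma_{u_1\wedge\dots\wedge u_n}+n\,\ca A(O_{u_1}\gamma_{u_2\wedge\dots\wedge u_n})+\tbinom n2\ca A(M_{u_1u_2}\gamma_{u_3\wedge\dots\wedge u_n})\label{e:O1}\\
&=\tbinom n2\ca A(O_{u_1u_2}\gamma_{u_3\wedge\dots\wedge u_n})-n(n-2)\ca A(O_{u_1}\gamma_{u_2\wedge\dots\wedge u_n})\label{e:O2}\\*
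&\qquad-\tfrac{(n-1)(n-2)}4\gamma_{u_1\wedge\dots\wedge u_n}.\notag
\end{align}
Finally, for $n\geq4$,
\begin{equation}\label{e:R0}
(n-3)\,O_{u_1\dotsm u_n}=2(n-1)\,\ca A(O_{u_1u_2}O_{u_3\dotsm u_n})-4(n-2)\,\ca A(O_{u_1}O_{u_2\dotsm u_n}).
\end{equation}
\end{lemma}
\begin{proof}
The elements of $\ca C$ commute with $X^2$, $D^2$ and $H$.
So the computation~\eqref{e:proj}, with $\ad X,\ad D,\ad H$ in place of $\xi,\eta,h$, shows that $O(\ca C)\subset\ca O_\kappa$.
The Leibniz rule gives $O(aba')=aO(b)a'$ and, together with~\eqref{e:XD}, also~\eqref{e:low} and~\eqref{e:O1}.
For $n=2$, the latter reads
\begin{equation}\label{e:Ouv}
O_{uv}=M_{uv}+\tfrac12\gamma_{u\wedge v}+O_u\gamma_v-O_v\gamma_u .
\end{equation}
Using this to eliminate $M_{u_1u_2}$ from~\eqref{e:O1} gives~\eqref{e:O2}.
Applying $O$ to~\eqref{e:O2} turns the left-hand side into $-\frac12O_{u_1\dotsm u_n}$, and multiplication by $4/n$ then gives~\eqref{e:R0}.
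\end{proof}

\subsection{Filtration}

Let $F_kA_\kappa$ be the span of the products of at most $k$ elements $x_u,y_u,\gamma_u$ with an element of $\ca G$.
Note that it is $\ca G$, rather than $\bC[G]$, that is placed in degree zero.

\begin{lemma}\label{l:gr}
This is an algebra filtration, and $\gr A_\kappa=\bigoplus_{g\in G}\ca P\,\hat g$, where $\theta_i$ is the symbol of $e_i$.
The symbol of any element of $\ca O_\kappa$ lies in $\bigoplus_g\ca P^{\fr g}\hat g$.
For $|I|\geq2$, the symbol of $O_I$ is $p_I$.
\end{lemma}
\begin{proof}
The filtration is multiplicative by~\eqref{e:ghat}.
By~\eqref{e:sigma} we have $\psi(u,v)\in F_1A_\kappa$, so the symbols of $x_u,y_u,\gamma_u$ supercommute.
Hence $F_kA_\kappa$ is spanned by the monomials $x^ay^be_I\hat g$ with $|a|+|b|+|I|\leq k$.
These are linearly independent, because the $x^ay^bg$ form a basis of $H_\kappa$ and $g^{-1}\hat g$ is a unit of $\ca C$.
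This describes $\gr A_\kappa$.

The maps $\ad X$ and $\ad D$ annihilate $\ca G$.
By~\eqref{e:XD}, they preserve the filtration and induce the derivations~\eqref{e:xieta}, which gives the second claim.
The last one follows by comparing~\eqref{e:O1} with~\eqref{e:pI}.
\end{proof}

\section{Supercentralizers}\label{s:cent}

\subsection{Relations}

As in~\cite{Os}, we produce relations by applying $O$ to identities in $A_\kappa$.

\begin{propo}\label{p:rels}
For $g\in G$, $c\in\ca C$ and $u,v,w,u_1,\dotsc,u_n\in V$, we have
\begin{align}
\hat g\,O_{u_1\dotsm u_n}&=\det(g)^n\,O_{gu_1\dotsm gu_n}\,\hat g,\label{e:R1}\\
[O_{uv},O(c)]&=\tfrac12O([\gamma_{u\wedge v},c])+O_uO(\gamma_vc)-O_vO(\gamma_uc)\label{e:R2}\\*
&\qquad-O(c\gamma_u)O_v+O(c\gamma_v)O_u,\notag\\
O_{uvw}\,O(c)&=\cyc\big(O_{uv}O(\gamma_wc)-O_uO(\gamma_{v\wedge w}c)\big)-\tfrac12O(\gamma_{u\wedge v\wedge w}c).\label{e:R3}
\end{align}
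\end{propo}
\begin{proof}
Since $\hat g\in\ca O_\kappa$, relation~\eqref{e:R1} follows from~\eqref{e:ghat} and Lemma~\ref{l:O}.

By~\eqref{e:sigma} and the symmetry of $\psi$, we have $O_u\gamma_v-O_v\gamma_u=\gamma_uO_v-\gamma_vO_u$.
As $M_{uv}$ commutes with $c$, formula~\eqref{e:Ouv} gives
\[
[O_{uv},c]=\tfrac12[\gamma_{u\wedge v},c]+(O_u\gamma_v-O_v\gamma_u)c-c(\gamma_uO_v-\gamma_vO_u).
\]
Applying $O$ yields~\eqref{e:R2}.

For $n=3$, formula~\eqref{e:O2} reads
\[
O_{uvw}=\cyc(O_{uv}\gamma_w-O_u\gamma_{v\wedge w})-\tfrac12\gamma_{u\wedge v\wedge w}.
\]
Multiplying on the right by $c$ and applying $O$ yields~\eqref{e:R3}.
\end{proof}

\begin{remar}
Relation~\eqref{e:R2} is a compact form of the commutation relations in~\cite[\S4.3]{Os}, where products of two three-index elements are also computed.
The additional ingredient is~\eqref{e:R3} for a bivector $c$, which plays the role of the crossing relation of~\cite{FH}.
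For distinct $i,j,k,l$ and $c=e_ie_l$, it reads
\begin{multline*}
O_{ijk}O_{il}+O_{ij}O_{ikl}-O_{ik}O_{ijl}\\
=-\tfrac12O_{jkl}+O_{jk}O_l-O_jO_{kl}+O_kO_{jl}-O_iO_{ijkl}.
\end{multline*}
\end{remar}

\subsection{Presentation and basis}

\begin{defin}\label{d:pres}
Let $\ca O'_\kappa$ be the algebra generated by the algebra $\ca G$ and by symbols $O_{uv}$ (even) and $O_{uvw}$ (odd), alternating and multilinear in $u,v,w\in V$, subject to
\begin{itemize}
\item relation~\eqref{e:R1} for $n=2,3$;
\item relations~\eqref{e:R2} and~\eqref{e:R3} for $c=\gamma_\omega$ with $\omega\in\La^2V\oplus\La^3V$.
\end{itemize}
In these relations, $O$ is the linear map on $\ca C$ with $O(\gamma_{u_1\wedge\dots\wedge u_n})=O_{u_1\dotsm u_n}$, where for $n\leq1$ this is the element of $\ca G$ given by~\eqref{e:low}, and for $n\geq4$ it abbreviates the polynomial in the generators given by~\eqref{e:R0}.
\end{defin}

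Only elements with at most six indices occur in the relations.
By multilinearity it suffices to use basis vectors, so the presentation is finite.

\begin{theor}\label{t:main}
For every $d$, $G$ and $\kappa$, the following hold.
\begin{enumerate}
\item[(a)] The natural map $\ca O'_\kappa\to\ca O_\kappa$ is an isomorphism.
\item[(b)] The elements
\[
O_\tau\,\hat g=O_{I_0}O_{I_1}\dotsm O_{I_r}\,\hat g,\qquad\tau=(I_0,\dotsc,I_r)\in\ca T,\quad g\in G,
\]
form a basis of $\ca O_\kappa$. Those with $|\tau|\leq k$ form a basis of $\ca O_\kappa\cap F_kA_\kappa$.
\item[(c)] The assignment $o_I\mapsto p_I$ is an isomorphism $\ca R\cong\ca P^{\fr g}$, and $\gr\ca O_\kappa=\bigoplus_g\ca P^{\fr g}\hat g$.
\end{enumerate}
\end{theor}
\begin{proof}
By Lemma~\ref{l:O} and Proposition~\ref{p:rels}, there is a homomorphism $\Phi\colon\ca O'_\kappa\to\ca O_\kappa$ that sends each $\hat g$ and each $O(c)$ to the element of the same name.

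Filter $\ca O'_\kappa$ by placing $\ca G$, $O_{uv}$ and $O_{uvw}$ in degrees $0$, $2$ and $3$.
By~\eqref{e:R0} and induction, $O_{u_1\dotsm u_n}$ has degree at most $n$.
Since $O_u$ has degree zero, the classes of the $O_{u_1\dotsm u_n}$ in $\gr_n\ca O'_\kappa$ obey the recursion~\eqref{e:r0}.

Let $c=\gamma_\omega$ with $\omega\in\La^kV$ and $k\in\{2,3\}$.
The element $[\gamma_{u\wedge v},c]$ again lies in the image of $\La^kV$, so the right-hand side of~\eqref{e:R2} has degree at most $k+1$.
The part of~\eqref{e:R2} of degree $k+2$ is therefore~\eqref{e:r2}.
In~\eqref{e:R3}, the terms $O_uO(\gamma_{v\wedge w}c)$ have degree at most $k+2$, and each Clifford product equals the exterior product up to terms of lower degree.
The part of degree $k+3$ is therefore~\eqref{e:r3}.
We obtain a graded homomorphism $\ca R\to\gr\ca O'_\kappa$.

By~\eqref{e:R1}, the image of $\ca R$ multiplied on the right by $\ca G$ spans $\gr\ca O'_\kappa$.
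Proposition~\ref{p:span} and induction on the degree now show that the $O_\tau\hat g$ span $\ca O'_\kappa$.
By Lemma~\ref{l:gr}, their images under $\Phi$ have the symbols $p_\tau\hat g$, which are linearly independent by Proposition~\ref{p:inv}.
Hence $\Phi$ is injective.

Let $a\in\ca O_\kappa$.
By Lemma~\ref{l:gr} and Proposition~\ref{p:inv}, its symbol has the form $\sum_ga_g\hat g$ with each $a_g$ a homogeneous polynomial in the $p_I$.
Subtracting the same expression in the $O_I$ lowers the degree of $a$.
By induction $\Phi$ is surjective.
This proves~(a) and the first claim of~(b).
The second claim of~(b) follows from the independence of the symbols.

Finally, the composite $\ca R\to\gr\ca O'_\kappa\to\gr A_\kappa$ sends $o_I$ to $p_I$.
By Propositions~\ref{p:inv} and~\ref{p:span}, it is injective with image $\ca P^{\fr g}$.
Together with~(b), this gives~(c).
\end{proof}

\begin{corol}\label{c:hilb}
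For $d\geq2$ and any $\kappa$, the Hilbert series of $\gr\ca O_\kappa$ is $|G|$ times
\[
1+\sum_{n=2}^d\sum_{r\geq0}\frac{(d+r)!\,(d+r-1)!\;t^{n+2r}}{(d-1)!\,(d-n)!\,(n-2)!\,r!\,(r+1)!\,(r+n-1)(r+n)} .
\]
\end{corol}
\begin{proof}
Count the tableaux of shape $(r+1,r+1,1^{n-2})$ by the hook-content formula.
\end{proof}

\begin{corol}\label{c:min}
As a graded associative algebra, $\ca P^{\fr g}$ is minimally generated by $\La^2V\oplus\La^3V$, and its minimal relations form the $\mathrm{GL}(V)$-modules
\[
\La^2(\La^2V),\qquad(\La^2V\otimes\La^3V)\oplus V_{(2,1,1,1)},\qquad\La^3V\otimes\La^3V
\]
in degrees $4$, $5$ and $6$.
For $d\geq4$, none of the four families given by~\eqref{e:r2} and~\eqref{e:r3}, with $\omega\in\La^2V$ or $\omega\in\La^3V$, can be omitted.
\end{corol}
\begin{proof}
Products of generators have degree at least $4$.
So the generators are minimal, and so are all relations of degrees $4$ and $5$.
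The basis $o_\tau$ consists of weight vectors, and comparing characters gives
\[
\ca R_4\cong V_{(2,2)}\oplus\La^4V\cong S^2(\La^2V),\qquad\ca R_5\cong V_{(2,2,1)}\oplus\La^5V .
\]
Since $\La^2V\otimes\La^3V\cong\ca R_5\oplus V_{(2,1,1,1)}$, the relations in these two degrees are as stated.
In degree $6$, the consequences of lower relations lie in $(\La^2V)^{\otimes3}$, whereas the relations~\eqref{e:r3} project isomorphically onto $\La^3V\otimes\La^3V$.

There is one family in each of the degrees $4$ and $6$.
Each of the two families of degree $5$ spans a quotient of $\La^2V\otimes\La^3V$, so neither suffices when $V_{(2,1,1,1)}\neq0$, that is, when $d\geq4$.
\end{proof}

\subsection{Special groups}

Corollary~\ref{c:min} is a statement about the graded algebra.
For particular $G$ and $\kappa$, the lower order terms of~\eqref{e:R2} can make three-index generators redundant, and we do not classify these cases.
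The first example shows that taking $\kappa$ generic is not enough for this to happen.

\begin{examp}
Let $G=\mathrm S_3$ and $d=3$, and choose the unit roots so that $\alpha_1+\alpha_2+\alpha_3=0$.
Then $\hat s_1\hat s_2\hat s_1=\hat s_3=\hat s_2\hat s_1\hat s_2$, so $\ca G\cong\bC[\mathrm S_3]$ has a character $\chi$ with $\chi(\hat s_j)=1$.
It annihilates every $O_u$.
Put $\chi(O_{uv})=0$ and $\chi(O_{123})=\pm\sqrt{-1}/2$.
Relation~\eqref{e:R3} for $c=e_1e_2e_3$ becomes $\chi(O_{123})^2=-1/4$, and the other relations of Definition~\ref{d:pres} hold trivially.
By Theorem~\ref{t:main}, we obtain two characters of $\ca O_\kappa$ that agree on $\ca G$ and on the $O_{uv}$.
So these elements do not generate $\ca O_\kappa$, for any value of $\kappa$.
\end{examp}

\begin{examp}
Let $G=\bZ_2^d$, with roots $v_1,\dotsc,v_d$.
Up to signs and normalization, the elements $\Gamma_I=O_I\prod_{i\in I}\hat s_i$ are the generators of the higher rank Bannai--Ito algebra in its Dirac--Dunkl realization~\cite{DGV}.
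The products $\Gamma_\tau$ for $\tau\in\ca T$ form a basis of the algebra that they generate.

Indeed, grade $A_\kappa$ by $\bZ_2^d$, giving $x_i,y_i,e_i$ the $i$th unit vector as degree and $G$ degree zero.
Then $X$, $D$ and all $\Gamma_I$ have degree zero.
For each $\tau$, exactly one of the basis elements $O_\tau\hat g$ has degree zero, and by~\eqref{e:R1} it equals $\pm\Gamma_\tau$.
So the $\Gamma_\tau$ form a basis of the degree zero part of $\ca O_\kappa$, which is therefore the algebra generated by the $\Gamma_I$.
\end{examp}

\subsection{Undeformed dual pairs}

Let $N,n\geq0$.
Consider the Weyl--Clifford algebra $\ca W_{N,n}$ with generators $x_i^a,y_i^a$ for $1\leq a\leq n$ and $e_i^b$ for $1\leq b\leq N$, where $1\leq i\leq d$.
The non-zero supercommutators of generators are given by $[y_i^a,x_i^a]=1$ and $[e_i^b,e_i^b]=2$.
Write $J_{ij}=E_{ij}-E_{ji}\in\fr{so}(d)\cong\La^2V$.
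The first member of the dual pair $(\Pin(d),\fr{osp}(N|2n))$ gives the homomorphism
\[
\pi\colon U(\fr{so}(d))\to\ca W_{N,n},\qquad J_{ij}\mapsto\sum_{a}(x_i^ay_j^a-x_j^ay_i^a)+\frac12\sum_{b}e_i^be_j^b\quad(i\neq j).
\]
Let $\bar\pi\colon S(\La^2V)\to S(V\otimes\bC^{2n|N})$ be the induced map of symbols.
We use three known results.
\begin{enumerate}
\item[(i)] The algebra $S(\La^2V)$ is the multiplicity-free sum of the $V_\lambda$ for which all columns of $\lambda$ have even length. The ideal generated by the summand $V_\mu$ is the sum of those with $\lambda\supset\mu$~\cite{AD}.
\item[(ii)] The kernel of $\bar\pi$ is the sum of the summands with $\lambda_{2n+1}>N$. This is the polynomial form of the second fundamental theorem for the supergroup $\mathrm{OSp}(N|2n)$~\cite{LZ2}.
\item[(iii)] For $d>2n$, the highest weights $\mu$ of $\fr{so}(d)$ that occur in $\bC[V^{\oplus n}]$ satisfy $\mu_i=0$ for $i>n$~\cite{KV}.
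\end{enumerate}

Put $r=n+1$ and $\phi(t)=\prod_{j=0}^N(t+N/2-j)$.
Since $\phi(-t)=\pm\phi(t)$, the polynomial $\phi(\ell_1)\dotsm\phi(\ell_r)$ is invariant under the Weyl group of $\fr{so}(2r)$.
By the Harish-Chandra isomorphism, there is a unique central element $Z_{N,n}\in U(\fr{so}(2r))$ that acts on the module of highest weight $\lambda$ by
\[
\phi(\ell_1)\dotsm\phi(\ell_r),\qquad\ell_i=\lambda_i+r-i .
\]
For $d\geq2r$, we embed $\fr{so}(2r)$ in $\fr{so}(d)$ using the first $2r$ coordinates.

\begin{theor}\label{t:single}
If $d<2n+2$, then $\pi$ is injective.
If $d\geq2n+2$, then the kernel of $\pi$ is the two-sided ideal generated by $Z_{N,n}$.
\end{theor}
\begin{proof}
A partition with even columns has $\lambda_{2n+1}>N$ if and only if it contains the rectangle $\nu$ with $2r$ rows of length $N+1$.
By~(i) and~(ii), the ideal $\ker\bar\pi$ is generated by $V_\nu$.
As $\gr\ker\pi\subset\ker\bar\pi$, and $V_\nu=0$ for $d<2r$, the first claim follows.

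Next we show that $\pi(Z_{N,n})=0$, for which we may take $d=2r$.
The algebra $\ca W_{N,n}$ acts faithfully on the tensor product of $\bC[V^{\oplus n}]$ and the left regular module of its Clifford factor.
This is a sum of finite-dimensional $\fr{so}(2r)$-modules.
On the second factor, each standard Cartan generator acts as a sum of $N$ commuting operators with eigenvalues $\pm1/2$, so all coordinates of the weights are roots of $\phi$.
A highest weight $\lambda$ of the tensor product is the sum of a highest weight of the first factor and a weight of the second.
By~(iii), $\ell_r=\lambda_r$ is a root of $\phi$, so $Z_{N,n}$ acts by zero.

Now let $d\geq2r$ and let $\ca J\subset\ker\pi$ be the ideal generated by $Z_{N,n}$.
Write $\Pf(u_1,\dotsc,u_{2r})\in S(\La^2V)$ for the Pfaffian of the matrix $(u_i\wedge u_j)$; it is alternating and multilinear in the $u_i$.
The symbol of $Z_{N,n}$ is the invariant of $\fr{so}(2r)$ that restricts to $(\ell_1\dotsm\ell_r)^{N+1}$ on the Cartan subalgebra.
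It is thus a non-zero multiple of $\Pf(v_1,\dotsc,v_{2r})^{N+1}$, the highest weight vector of $V_\nu$.

The irreducible $\mathrm{GL}(V)$-module $V_\nu$ is spanned by the elements $\Pf(u_1,\dotsc,u_{2r})^{N+1}$.
By Zariski density, it suffices to take tuples that form a basis of a non-degenerate subspace.
A change of basis only rescales the Pfaffian, so we may take them orthonormal.
After replacing $u_1$ by $-u_1$ if necessary, such a tuple is an $\mathrm{SO}(d)$-translate of $(v_1,\dotsc,v_{2r})$.
Since two-sided ideals of $U(\fr{so}(d))$ are stable under $\mathrm{SO}(d)$, we get $V_\nu\subset\gr\ca J$.
Hence $\gr\ker\pi\subset\ker\bar\pi\subset\gr\ca J$, and $\ca J=\ker\pi$.
\end{proof}

\begin{corol}\label{c:even}
Let $G$ be trivial.
The even part of the supercentralizer of $\fr{osp}(1|2)$ in the Weyl--Clifford algebra is $U(\fr{so}(d))$ for $d\leq3$.
For every $d\geq4$, it is the quotient of $U(\fr{so}(d))$ by the single relation
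\begin{equation}\label{e:single}
4\,(J_{12}J_{34}-J_{13}J_{24}+J_{14}J_{23})^2+\sum_{1\leq i<j\leq4}J_{ij}^2=\frac34 .
\end{equation}
\end{corol}
\begin{proof}
Take $N=n=1$, so that $\pi(J_{ij})=O_{ij}$.
By Theorem~\ref{t:main}, the even part is spanned by the $O_\tau$ with $|\tau|$ even.
These lie in the image of $\pi$ by~\eqref{e:R0}, since $O_u=0$.
The central elements $J_{12}J_{34}-J_{13}J_{24}+J_{14}J_{23}$ and $\sum_{i<j\leq4}J_{ij}^2$ of $U(\fr{so}(4))$ act by $\pm\ell_1\ell_2$ and $1-\ell_1^2-\ell_2^2$.
The difference of the two sides of~\eqref{e:single} therefore acts by $4(\ell_1^2-\frac14)(\ell_2^2-\frac14)$, so it equals $4Z_{1,1}$.
Now apply Theorem~\ref{t:single}.
\end{proof}

\begin{remar}
That~\eqref{e:single} holds is the four-index case of the formula for $O_I^2$ in~\cite{Os}; the content of Corollary~\ref{c:even} is that it implies all other relations.
In particular, a system of valid relations in dimension $d$ is complete as soon as its members in the indices $1,\dotsc,4$ are complete in dimension four.
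Completeness in dimension four is proved in~\cite{CDO2} for the Young symmetrizer relations proposed there.
For $N=0$ and $n=1$, Theorem~\ref{t:single} recovers the undeformed crossing relation of~\cite{FH}.
\end{remar}

\begin{thebibliography}{99}

\bibitem{AD}
S.~Abeasis and A.~Del Fra, \emph{Young diagrams and ideals of Pfaffians}, Adv. Math. \textbf{35} (1980), 158--178.

\bibitem{CDO1}
K.~Calvert, M.~De Martino and R.~Oste, \emph{The centre of the Dunkl total angular momentum algebra}, arXiv:2207.11185.

\bibitem{CDO2}
K.~Calvert, M.~De Martino and R.~Oste, \emph{On angular momentum algebras and their relations}, arXiv:2508.18454.

\bibitem{CD}
D.~Ciubotaru and M.~De Martino, \emph{The Dunkl--Cherednik deformation of a Howe duality}, J. Algebra \textbf{560} (2020), 914--959.

\bibitem{DGV}
H.~De Bie, V.~X.~Genest and L.~Vinet, \emph{The $\bZ_2^n$ Dirac--Dunkl operator and a higher rank Bannai--Ito algebra}, Adv. Math. \textbf{303} (2016), 390--414.

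\bibitem{DOV}
H.~De Bie, R.~Oste and J.~Van der Jeugt, \emph{On the algebra of symmetries of Laplace and Dirac operators}, Lett. Math. Phys. \textbf{108} (2018), 1905--1953.

\bibitem{EG}
P.~Etingof and V.~Ginzburg, \emph{Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. \textbf{147} (2002), 243--348.

\bibitem{FH}
M.~Feigin and T.~Hakobyan, \emph{On Dunkl angular momenta algebra}, J. High Energy Phys. (2015), no.~11, 107.

\bibitem{Fu}
W.~Fulton, \emph{Young Tableaux}, Cambridge University Press, 1997.

\bibitem{KV}
M.~Kashiwara and M.~Vergne, \emph{On the Segal--Shale--Weil representations and harmonic polynomials}, Invent. Math. \textbf{44} (1978), 1--47.

\bibitem{LZ1}
G.~I.~Lehrer and R.~B.~Zhang, \emph{Invariants of the orthosymplectic Lie superalgebra and super Pfaffians}, Math. Z. \textbf{286} (2017), 893--917.

\bibitem{LZ2}
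G.~I.~Lehrer and R.~B.~Zhang, \emph{The second fundamental theorem of invariant theory for the orthosymplectic supergroup}, Nagoya Math. J. \textbf{242} (2021), 52--76.

\bibitem{OSS}
B.~{\O}rsted, P.~Somberg and V.~Sou\v{c}ek, \emph{The Howe duality for the Dunkl version of the Dirac operator}, Adv. Appl. Clifford Algebr. \textbf{19} (2009), 403--415.

\bibitem{Os}
R.~Oste, \emph{Supercentralizers for deformations of the Pin osp dual pair}, arXiv:2110.15337.

\bibitem{Se}
A.~Sergeev, \emph{An analog of the classical invariant theory for Lie superalgebras. I, II}, Michigan Math. J. \textbf{49} (2001), 113--146, 147--168.

\end{thebibliography}

\end{document}
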